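\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\title{Bell-Type Quantum Field Theory Without Ultraviolet Cut-Off:
The Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\conf}{\mathcal{Q}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}\maketitle

\begin{abstract}
D\"urr, Goldstein, Tumulka and Zangh\`\i\ \cite{DGTZ} gave rules that
attach a $|\Psi|^2$-distributed particle process to a regularized quantum
field theory. They left open the treatment of the Klein--Gordon operator
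and the removal of cut-offs. We solve both problems for Nelson's model of
Schr\"odinger particles coupled to a massive Klein--Gordon field in three
dimensions. For any coupling constant and every state in the domain of the
renormalized Hamiltonian, we prove that the process with Bohmian
velocities and minimal jump rates exists for all times, is Markov, and is
unique among processes whose distribution is bounded by a multiple of
$|\Psi_t|^2$. It is the limit of the Bell-type processes with smooth
cut-off. The world lines have finite length in finite time, and only
finitely many particles are created. Existence and uniqueness hold as well
for the regularized models with any real square-integrable form factor.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to construct a Bell-type quantum field theory
(QFT) for a Hamiltonian that requires an infinite renormalization. In such
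a theory, particles have positions at all times. They move, appear and
disappear according to a Markov process whose distribution is
$|\Psi_t|^2$, a property called \emph{equivariance}. The idea is due to
Bell \cite{Bell}, and it was carried over to the continuum in
\cite{crea1,crea2,DGTZ}. The main result of \cite{DGTZ} is a prescription
for the generator of the process, given a regularized Hamiltonian. Global
existence is not proved there, and three gaps are listed at the end: the
Klein--Gordon operator, the removal of cut-offs, and Lorentz invariance.
We close the first two for the Nelson model \cite{Nelson}.

The closest earlier results are the following. Georgii and Tumulka
\cite{GT} proved global existence on countable configuration spaces.
Conditions for the finiteness of the jump rates in the continuum are given
in \cite{crea2}. For a fixed particle number and smooth wave functions,
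Bohmian trajectories exist by \cite{Berndl,TT}. Processes without cut-off
were proposed in \cite{IBC} for nonrelativistic bosons with
interior--boundary conditions. The treatment there is not rigorous, and the
convergence of cut-off processes is raised as a question. Jump processes
for the free Klein--Gordon operator, in the spirit of stochastic mechanics,
were studied in \cite{GKO}. To our knowledge, no Bell-type process has
previously been proved to exist, or to be the limit of its regularizations,
in a renormalized theory.

We borrow several techniques. The existence argument is a superposition
principle, of the kind developed in
\cite{Ambrosio,Kurtz98,Figalli,Trevisan,RXZ}. The uniqueness argument
combines the logarithmic functional of Crippa and De Lellis \cite{CDL} with
a first-moment estimate for coupled jump processes, as in \cite{Graham}.
The description of the renormalized Hamiltonian is that of Lampart and
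Schmidt \cite{LS}. The new ingredients are a continuity estimate for the
velocities and rates that is unaffected by the nodes of $\Psi$
(Section~\ref{sec:twopoint}), and bounds on the quantum currents that are
uniform in the cut-off (Sections~\ref{sec:near} and~\ref{sec:currents}).

Section~2 defines the process, states the two theorems and explains the
ideas; it can be read by itself. Section~3 shows how currents give rise to
processes, and Section~4 deals with uniqueness. The cut-off is removed in
Section~5. Section~6 collects some remarks, and Section~7 sums up.

\section{The Process for the Nelson Model}

\subsection{Configuration Space and Hamiltonians}

We set $\hbar=1$. There are $N$ spinless ``nucleons'' of unit mass and a
variable number of bosons of mass $m>0$. As in \cite{crea1} we number the
particles (see Section~\ref{sec:identical} for unordered configurations).
The configuration space is the disjoint union
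\[
 \conf=\bigcup_{n\ge0}\conf_n,\qquad
 \conf_n=\RRR^{3N}\times\RRR^{3n}\ni q=(x,y_1,\dots,y_n),
\]
and $\Hilbert$ consists of the functions in $L^2(\conf)$ that are symmetric
in the $y_j$. We write $q\setminus j$ for $q$ with $y_j$ deleted, $\Num$
for the boson number, and $p=(p_1,\dots,p_N)$ and $k_j$ for the momenta.
With $\omega(k)=\sqrt{k^2+m^2}$ and $\omega_j=\omega(k_j)$, the free
Hamiltonian is $H_0=\frac12p^2+\sum_j\omega_j$. Thus the $y_j$ are
Newton--Wigner positions. For a real form factor $\varphi$, the creation
operator from sector $n-1$ to sector $n$ is
\[
 a^\dag=n^{-1/2}\sum_{i=1}^N\sum_{j=1}^n a^\dag_{ij},\qquad
 (a^\dag_{ij}\psi)(q)=\varphi(y_j-x_i)\,\psi(q\setminus j),
\]
and $a$ is its adjoint.

A \emph{regularized Hamiltonian} is an operator $H=H_0+V+a+a^\dag$ with
$\varphi\in L^2(\RRR^3)$ and a real potential $V(x)$ that is bounded
relative to $p^2$ with relative bound zero. Coulomb potentials are allowed.
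By the Kato--Rellich theorem, $H$ is self-adjoint on $\Dom(H_0)$.

For the \emph{Nelson model}, let $V$ be bounded, $g\in\RRR$, and $\chi$ a
real even Schwartz function with $\chi(0)=1$. For $1\le\Lambda\le\infty$
put
\[
 \hat\varphi_\Lambda(k)=g\,\chi(k/\Lambda)\,\omega(k)^{-1/2},\qquad
 B(k)=\tfrac12k^2+\omega(k).
\]
For $\Lambda<\infty$, let $H_\Lambda$ be the regularized Hamiltonian with
form factor $\varphi_\Lambda$, plus the constant
$E_\Lambda=N\int|\hat\varphi_\Lambda|^2B^{-1}dk$, which diverges as
$\Lambda\to\infty$. The $H_\Lambda$ converge in the strong resolvent sense
to the \emph{renormalized Hamiltonian} $H_\infty$ \cite{Nelson}. For
$g\neq0$, no nonzero vector in $\Dom(H_\infty)$ has finite free energy
$\langle\Psi|H_0\Psi\rangle$ \cite{GW,LS}.

\subsection{Velocities and Jump Rates}

The Klein--Gordon operator has the quadratic form \cite[Sec.~7.12]{LL}
\begin{equation}\label{form}
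 \langle\psi|(\omega-m)\psi\rangle
 =\frac12\iint\nu(z)\,|\psi(y+z)-\psi(y)|^2\,dy\,dz,\qquad
 \nu(z)=\frac{m^2K_2(m|z|)}{2\pi^2|z|^2},
\end{equation}
with $K_2$ a modified Bessel function. We use only that $\nu$ is even,
bounded by $C|z|^{-4}$, and exponentially decaying. The off-diagonal part
of the Hamiltonian thus describes three kinds of \emph{moves} $\lambda$,
each with a destination $\lambda q$ and a real amplitude $K(q,\lambda)$.
For $q\in\conf_n$ they are:
\begin{center}
\begin{tabular}{|l|l|l|}\hline
 move $\lambda$ & destination $\lambda q$ & amplitude $K(q,\lambda)$\\\hline
 hop $(j,z)$ & $q+z_j$, i.e., $y_j$ shifted by $z$ & $-\nu(z)$\\
 creation $(j,y)$ & $y$ inserted in place $j\le n+1$
   & $(n+1)^{-1/2}\sum_i\varphi(y-x_i)$\\
 annihilation $j$ & $q\setminus j$ & $n^{-1/2}\sum_i\varphi(y_j-x_i)$\\\hline
\end{tabular}
\end{center}
The measure $d\lambda$ is counting measure in $j$ and Lebesgue measure in
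$z$ or $y$. Moves that do not apply to $q$ have amplitude zero. For
$H_\infty$ we use the unsmeared form factor $\varphi_\infty$.

Given $\Psi_t=e^{-iHt}\Psi_0$, define
\begin{equation}\label{currents}
 \rho=|\Psi|^2,\qquad J=\Im\,\Psi^*\nabla_x\Psi,\qquad
 c(q,\lambda)=\bigl[2K(q,\lambda)\,\Im\,\Psi^*(\lambda q)\Psi(q)\bigr]^+ .
\end{equation}
Then $v=J/\rho$ is the Bohmian velocity of the nucleons, and
$\sigma=c/\rho$ is the minimal jump rate of \cite{crea2,DGTZ}. Both are set
to zero where $\rho=0$. The backward generator is
\begin{equation}\label{generator}
 \gen_tf(q)=v_t(q)\cdot\nabla f(q)
 +\int\bigl(f(\lambda q)-f(q)\bigr)\,\sigma_t(q,\lambda)\,d\lambda .
\end{equation}
In particular, the bosons move only by hops, at the rate
\begin{equation}\label{hoprate}
 \sigma(q,j,z)=2\nu(z)\Bigl[\Im\frac{\delta_{j,z}\Psi(q)}{\Psi(q)}\Bigr]^+,
 \qquad \delta_{j,z}\Psi(q)=\Psi(q+z_j)-\Psi(q).
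\end{equation}
Where $\Psi$ is smooth and its phase has nonzero $y_j$-gradient, this is of
order $|z|^{-3}$, so the total rate is infinite.

The coefficients are defined only almost everywhere. We therefore use a
notion of solution modeled on \cite{Ambrosio,Figalli}. A \emph{solution}
from time $s$ is a process $(Q_t)_{t\ge s}$ in $\conf$, with
right-continuous paths having left limits, such that
\begin{enumerate}
\item for some constant $C$ and all $t\ge s$, the distribution of $Q_t$ is
 at most $C\rho_t\,dq$;
\item $f(Q_t)-\int_s^t\gen_rf(Q_r)\,dr$ is a martingale for every
 $f\in C^1_c(\conf)$.
\end{enumerate}
By the first condition, the choice of Borel representatives of $v$ and
$\sigma$ is irrelevant. A solution is \emph{equivariant} if $Q_t$ has
density $\rho_t$ for all $t\ge s$.

\subsection{Results}

\begin{theorem}\label{thm1}
Let $H$ be a regularized Hamiltonian or $H_\infty$, and let
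$\Psi_0\in\Dom(H)$ be a unit vector.
\begin{enumerate}
\item[(a)] There is an equivariant solution $(Q_t)_{t\ge0}$.
\item[(b)] Two solutions from the same time with the same initial
 distribution have the same law. Every solution is a Markov process.
\item[(c)] In a bounded time interval, the number of creation and
 annihilation events and the total distance traveled by the particles have
 finite expectation.
\item[(d)] For $H=H_\infty$, almost surely no boson is ever at the position
 of a nucleon.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Psi_0\in\Dom(H_\infty)$ and $\Psi_0^\Lambda\in\Dom(H_\Lambda)$ be unit
vectors with
\begin{equation}\label{data}
 \Psi^\Lambda_0\to\Psi_0\quad(\Lambda\to\infty),\qquad
 \sup_\Lambda\|H_\Lambda\Psi_0^\Lambda\|<\infty .
\end{equation}
Then the equivariant processes for $(H_\Lambda,\Psi_0^\Lambda)$ converge in
law, in the Skorokhod topology, to the equivariant process for
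$(H_\infty,\Psi_0)$. The expected numbers of creation and annihilation
events in any bounded time interval converge too. The limit does not depend
on $\chi$.
\end{theorem}

Data satisfying \eqref{data} exist for every $\Psi_0$: normalize
$(H_\Lambda+i)^{-1}(H_\infty+i)\Psi_0$.

\subsection{The Main Ideas}

Here is an informal account. Let $u=y_n-x_i$. As $u\to0$,
$\varphi_\infty(u)$ grows like $|u|^{-5/2}$, and $\Psi(q)$ like
$|u|^{-1/2}$. Their product is not integrable, which suggests an infinite
creation rate. However, the singular part of $\Psi(q)$ is a \emph{real}
multiple of $\Psi(q\setminus n)$, so it drops out of the imaginary part in
\eqref{currents}. The same cancellation takes place in $J$.

For uniqueness, note that $H_0$ is of second order in $x$ and of first
order in $y$. We accordingly compare configurations in one sector by
\begin{equation}\label{metric}
 \varrho(q,q')=|x-x'|+\sum_j|y_j-y'_j|^{1/2}.
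\end{equation}
The hops are summable in this metric. Moreover, $v$ and $\sigma$ are
Lipschitz up to a logarithm, with a local constant $\Gamma^2/|\Psi|^2$,
$\Gamma\in L^2$. The constant blows up at the nodes, but its average with
respect to $|\Psi|^2$ is finite, and this suffices.

\section{From Currents to Processes}

\subsection{Flows and Their Paths}

Nothing in this section depends on a Hamiltonian. Give $\conf$ the complete
metric $d$ that equals $\min(1,|q-q'|)$ within a sector and $1$ between
sectors. Put $|\lambda|=\min(1,|z|)$ for hops and $|\lambda|=1$ for the
other moves.

By a \emph{flow} we mean a measurable family $(\rho_t,J_t,c_t)_{t\in\RRR}$
with the following properties. The $\rho_t$ are probability densities,
continuous in $t$ in $L^1$. The vector field $J_t$, which may now have
$y$-components, and the function $c_t(q,\lambda)\ge0$ vanish where
$\rho_t(q)$ does. The function
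\[
 \beta_t=|J_t|+\int|\lambda|\,c_t(\cdot,\lambda)\,d\lambda
\]
satisfies $\sup_t\|\beta_t\|_1<\infty$. Finally, with $v=J/\rho$,
$\sigma=c/\rho$ and \eqref{generator},
\begin{equation}\label{continuity}
 \int f\rho_t\,dq-\int f\rho_s\,dq=\int_s^t\!\!\int\rho_r\,\gen_rf\,dq\,dr,
 \qquad f\in C_c^1(\conf).
\end{equation}
Solutions for a flow are defined as before. We say that flows
\emph{converge} if $\rho^l_t\to\rho_t$ in $L^1$ locally uniformly in $t$,
and
\begin{equation}\label{flowconv}
 \|J^l_t-J_t\|_1+\iint|\lambda|\,|c^l_t-c_t|\,d\lambda\,dq\to0
\end{equation}
in $L^1_{\rm loc}(dt)$.

\begin{lemma}\label{lem:paths}
All jumps of a solution are moves. The point process of their times and
moves has compensator $\sigma_t(Q_{t-},\lambda)\,d\lambda\,dt$, and for
$f\in C^1(\conf)$,
\begin{equation}\label{chain}
 f(Q_t)-f(Q_s)=\int_s^t(v_r\cdot\nabla f)(Q_r)\,dr
 +\sum_{s<r\le t}\bigl(f(Q_r)-f(Q_{r-})\bigr).
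\end{equation}
\end{lemma}

\begin{proof}
If $f_1,f_2\in C_c^1$ have disjoint supports, then
$\sum f_1(Q_{r-})f_2(Q_r)=\int f_1(Q_{r-})\,df_2(Q_r)$. The compensator of
this is $\int (f_1\gen_rf_2)(Q_r)\,dr$. Such products determine measures
off the diagonal of $\conf\times\conf$, and for almost all $(q,\lambda)$
the pair $(q,\lambda q)$ determines $\lambda$. This gives the first two
claims. In particular the sum of $|\lambda|$ over the jumps in $(s,t]$ has
finite expectation.

For $f\in C^1_c$, the difference $M^f$ of the two sides of \eqref{chain} is
therefore a continuous martingale. It\^o's formula gives
$M^{f^2}=2\int f(Q)\,dM^f+\langle M^f\rangle$. So $\langle M^f\rangle$ is a
continuous increasing local martingale, and $M^f=0$. General $f$ follow by
localization.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:limit}
Let a sequence of flows with equivariant solutions $Q^l$ converge to a
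flow. Then the laws of the $Q^l$ are tight, and every limit point is an
equivariant solution for the limiting flow.
\end{proposition}

\begin{proof}
The one-time distributions converge. For stopping times
$\tau\le\tau'\le\min(\tau+\delta,t_1)$ and any $b>0$,
Lemma~\ref{lem:paths} gives
\[
 \EEE\,d(Q^l_\tau,Q^l_{\tau'})
 \le\EEE\int_\tau^{\tau'}\frac{\beta^l_t}{\rho^l_t}(Q^l_t)\,dt
 \le b\delta+\int_0^{t_1}\!\!\int(\beta^l-b\rho^l)^+dq\,dt .
\]
The last integral converges to $\iint(\beta-b\rho)^+$. This tends to zero
as $b\to\infty$, because $\beta$ vanishes where $\rho$ does. Aldous'
criterion \cite[Secs.~3.7--3.8]{EK} gives tightness. A limit point has
density $\rho_t$ at all times outside a countable set, and hence at all
times by right-continuity.

Take $s<t$ outside this set and $f\in C_c^1$. Let $Y$, $|Y|\le1$, be a
continuous function of the positions at finitely many non-exceptional times
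up to $s$. Then
\[
 \EEE\Bigl[Y(Q^l)\Bigl(f(Q^l_t)-f(Q^l_s)
 -\int_s^t\gen^l_rf(Q^l_r)\,dr\Bigr)\Bigr]=0 .
\]
If we replace $\gen^lf$ by a bounded continuous function $w(r,q)$, the
expectation passes to the limit. The error of the replacement is at most
$\|\rho^l\gen^lf-\rho^lw\|_{L^1([s,t]\times\conf)}$, which converges to
$\|\rho(\gen f-w)\|_{L^1}$. The same quantity bounds the error of replacing
$w$ by $\gen f$ in the limit. It can be made arbitrarily small, so the
martingale property holds in the limit. It extends to all times by
right-continuity.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
Every flow has an equivariant solution.
\end{proposition}

\begin{proof}
We approximate the flow in three steps, each of which preserves
\eqref{continuity}, read as a linear equation for $(\rho,J,c)$.

First, delete from $c$ the hops with $|z|<\varepsilon$, and add to the
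$y_j$-component of $J$ the field
\[
 \int_{|z|<\varepsilon}\int_0^1z\,c(q-sz_j,j,z)\,ds\,dz .
\]
This is justified by
$f(q+z_j)-f(q)=\int_0^1z\cdot\nabla_{y_j}f(q+sz_j)\,ds$. The change tends
to zero with $\varepsilon$ in the sense of \eqref{flowconv}, and now
$\sup_t\iint c_t\,d\lambda\,dq<\infty$.

Second, convolve $\rho,J,c$ in time with a smooth probability density
supported in $[-\delta,\delta]$. Convolve also in every spatial coordinate,
including those of a created boson but not $z$, with the probability
density $\eta(s)\propto1/\cosh(s/\delta)$. As a move only shifts, inserts
or deletes coordinates, the spatial convolution amounts to testing
\eqref{continuity} with $\eta*f$. This is permitted, since
\eqref{continuity} extends by truncation to bounded $C^1$ functions with
bounded gradient. For fixed $\varepsilon$, the change tends to zero with
$\delta$.

Third, let $\gamma$ be the probability density proportional to
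\[
 \eta*\int e^{-|t|}\Bigl(\rho_t+|J_t|+\int c_t\,d\lambda\Bigr)dt,
\]
formed with the result of the first step. Multiply the result of the second
step by $1-\varepsilon$ and add $\varepsilon\gamma$ to the density.

On bounded time intervals the resulting flow has
$|J|+\int c\,d\lambda\le C\gamma$. Hence $v$ and the total jump rate are
bounded. Since $|\eta'|\le\eta/\delta$, $v$ is also Lipschitz on each
sector. The piecewise deterministic process with these coefficients exists
globally. Start it with the density of the flow at time $0$, and let $e_t$
be the difference between its distribution and the density of the flow at
time $t$. Then $e_t$ solves a transport equation with a source of total
variation at most $C\|e_t\|$. Integration along the characteristics gives
$\|e_t\|\le C\int_0^t\|e_s\|\,ds$, so $e_t=0$. Thus the approximating flows
have equivariant solutions, and Proposition~\ref{prop:limit} applies.
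\end{proof}

\section{Uniqueness}

Fix $\mu\ge1$ and put
\[
 L=H_0+\mu=\tfrac12p^2+\Omega,\qquad\Omega=\mu+\sum_j\omega_j .
\]
We let these operators act on nonsymmetric functions too.

\subsection{A Two-Point Estimate}\label{sec:twopoint}

For a function $\phi$ on $\conf_n$, we collect what enters the velocity and
the rates of small hops in
\[
 \DD\phi(q)=\bigl(\phi(q),\,\nabla_x\phi(q),\,
 (\delta_{j,z}\phi(q))_{j\le n,\,|z|<1}\bigr).
\]
We regard this as an element of the Banach space with norm
\[
 |\DD\phi|=|\phi|+|\nabla_x\phi|
 +\sum_j\int_{|z|<1}|\delta_{j,z}\phi|\,|z|^{-7/2}dz .
\]
Let $\varpi(r)=\bigl(\sum_{l\ge0}\min(4^{-l},r^2)\bigr)^{1/2}$. This
function is bounded, continuous and nondecreasing. It is
$O(r\sqrt{\log(1/r)})$ as $r\to0$, so $\int_0 dr/\varpi(r)=\infty$.

\begin{lemma}\label{lem:twopoint}
For $\phi\in L^2(\conf_n)\cap\Dom(L)$ there is a function $\Gamma$ with
$\|\Gamma\|\le C_n\|L\phi\|$ such that
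\begin{equation}\label{twopoint}
 \Bigl|\frac{\DD\phi}{\phi}(q)-\frac{\DD\phi}{\phi}(q')\Bigr|
 \le3\,\varpi\bigl(\varrho(q,q')\bigr)
 \Bigl(\frac{\Gamma^2}{|\phi|^2}(q)+\frac{\Gamma^2}{|\phi|^2}(q')\Bigr)
\end{equation}
for all $q,q'$ outside a null set at which $\phi\ne0$.
\end{lemma}

\begin{proof}
Let $\phi_l$, $l\ge0$, be the spectral component of $\phi$ with
$4^l\le L<4^{l+1}$. Its Fourier support lies in the box
$|p|\le3\cdot2^l$, $|k_j|\le4^{l+1}$. Hence
$\|\delta_{j,z}\phi_l\|\le C\min(1,4^l|z|)\|\phi_l\|$, and Minkowski's
inequality gives $\|\,|\DD\phi_l|\,\|\le C2^l\|\phi_l\|$.

Choose a Schwartz function $\kappa$ such that convolution with $\kappa$
fixes all functions with Fourier support in the box for $l=0$. For
$\theta(q)=C(1+|q|)^{-3N-3n-1}$ with $C$ large, we have $|\kappa|\le\theta$
and
\[
 |\kappa(q)-\kappa(q')|\le\min(1,\varrho(q,q'))\,(\theta(q)+\theta(q')).
\]
Let $\kappa_l,\theta_l$ arise from the dilation
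$(x,y)\mapsto(2^lx,4^ly)$, with $L^1$ norms preserved. The dilation
multiplies $\varrho$ by $2^l$, and $\DD\phi_l=\kappa_l*\DD\phi_l$. With
$\Gamma_l=2^l\,\theta_l*|\DD\phi_l|$ we obtain
\[
 |\DD\phi_l|\le2^{-l}\Gamma_l,\qquad
 |\DD\phi_l(q)-\DD\phi_l(q')|
 \le\min(2^{-l},\varrho)\,(\Gamma_l(q)+\Gamma_l(q')),
\]
and $\|\Gamma_l\|\le C4^l\|\phi_l\|$. Put
$\Gamma=2(\sum_l\Gamma_l^2)^{1/2}$, so that $\|\Gamma\|\le C\|L\phi\|$.
Since $\DD\phi=\sum_l\DD\phi_l$ almost everywhere, the Cauchy--Schwarz
inequality gives, off a null set,
\[
 |\DD\phi|\le\Gamma,\qquad
 |\DD\phi(q)-\DD\phi(q')|\le\varpi(\varrho)\,(\Gamma(q)+\Gamma(q')).
\]

Let primes denote values at $q'$, and assume without loss of generality
that $|\phi|\ge|\phi'|$. Put $b=\Gamma/|\phi|\ge1$. The right hand side of
\[
 \frac{\DD\phi}{\phi}-\frac{\DD\phi'}{\phi'}
 =\frac{\DD\phi-\DD\phi'}{\phi}
 +\frac{\DD\phi'}{\phi'}\,\frac{\phi'-\phi}{\phi}
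\]
has norm at most $\varpi\,(b+b')(1+b')\le3\varpi\,(b^2+b'^2)$.
\end{proof}

\subsection{Coupling Two Solutions}

\begin{proposition}\label{prop:unique}
Suppose that \eqref{currents} is a flow, and that $\OO\subseteq\conf$ is an
open set such that
\begin{enumerate}
\item[(i)] $\sup_t\|L(\zeta\Psi_t)\|<\infty$ for every
 $\zeta\in C_c^\infty(\OO)$;
\item[(ii)] every solution almost surely lies in $\OO$ at all times.
\end{enumerate}
Then the conclusions of Theorem~\ref{thm1}(b) hold.
\end{proposition}

\begin{proof}
We first drive two solutions by the same noise. Attach to each jump
$(t,\lambda)$ of a solution $Q$ an independent mark $\xi$, uniform in
$(0,\sigma_t(Q_{t-},\lambda)]$. Add the points $(t,\lambda,\xi)$ with
$\xi>\sigma_t(Q_{t-},\lambda)$ of an independent Poisson process of
intensity $dt\,d\lambda\,d\xi$. By Lemma~\ref{lem:paths} the resulting
point process $\Pi$ has compensator $dt\,d\lambda\,d\xi$, so it is Poisson
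\cite[Thm.~II.4.8]{JS}. The process $Q$ makes the move $\lambda$ at time
$t$ exactly when $\Pi$ has a point $(t,\lambda,\xi)$ with
$\xi\le\sigma_t(Q_{t-},\lambda)$.

Given two solutions from time $s$ with the same initial distribution, give
them the same $(Q_s,\Pi)$ and make them conditionally independent given
these data. This is the Yamada--Watanabe coupling, under which $\Pi$
remains Poisson for the joint filtration \cite{Kurtz07}. We show that
$\tau=\inf\{t:Q_t\ne Q'_t\}$ is almost surely infinite.

If $\tau<\infty$, then $Q_\tau=Q'_\tau$, because equal left limits lead to
equal jumps. By (ii) this point lies in $\OO$. Cover $\OO$ by countably
many open balls $U$, of radius $r\le\frac12$, whose concentric closed balls
of radius $3r$ lie in $\OO$. It suffices to show that each event
$\mathcal E=\{\tau<\infty,\,Q_\tau\in U\}$ is null. On $\mathcal E$, let
$\tau'>\tau$ be the first time at which one of the processes leaves $U$.

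In $(\tau,\tau')$ all jumps are hops with $|z|<2r$. Consider
$Z_t=\varrho(Q_t,Q'_t)$. A hop made by both processes leaves $Z$ unchanged.
A hop made by only one changes it by at most $|z|^{1/2}$, and such hops
occur at the rate $|\sigma(Q_{t-},j,z)-\sigma(Q'_{t-},j,z)|$. Choose
$\zeta\in C_c^\infty(\OO)$ equal to $1$ on the ball of radius $3r$ and
supported in its sector. Apply Lemma~\ref{lem:twopoint} to
$\phi=\zeta\Psi_t$; the construction of $\Gamma_t$ is jointly measurable.
By \eqref{hoprate}, for $q,q'\in U$ outside a $\rho_t$-null set,
\begin{multline}\label{lip}
 |v(q)-v(q')|+\sum_j\int_{|z|<2r}|z|^{1/2}\,
 |\sigma(q,j,z)-\sigma(q',j,z)|\,dz\\
 \le C\varpi(\varrho(q,q'))
 \Bigl(\frac{\Gamma_t^2}{\rho_t}(q)+\frac{\Gamma_t^2}{\rho_t}(q')\Bigr).
\end{multline}
Both processes have densities at most $C\rho_t$, so the bracket, evaluated
along them, has expectation at most $C\|\Gamma_t\|^2$. In particular
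$\sum|z|^{1/2}$ over the unshared hops is locally finite. By subadditivity
of the square root, increments of $Z$ are bounded by this sum plus
$\int|v(Q)-v(Q')|\,dt$.

Let $\Theta_\varepsilon(Z)=\int_0^Z(\varepsilon+\varpi(w))^{-1}dw$. This
function is concave and increasing, so an unshared hop raises
$\Theta_\varepsilon(Z)$ by at most $\Theta'_\varepsilon(Z_{t-})|z|^{1/2}$.
The chain rule, the compensation formula, \eqref{lip} and
$\varpi\,\Theta'_\varepsilon\le1$ yield
\[
 \EEE\bigl[\mathbf 1_{\mathcal E\cap\{\tau\le t<\tau'\}}\,
 \Theta_\varepsilon(Z_t)\bigr]
 \le C\int_s^t\|\Gamma_{t'}\|^2dt'<\infty,
\]
uniformly in $\varepsilon$. But $\Theta_\varepsilon(Z)\to\infty$ as
$\varepsilon\to0$ whenever $Z>0$. Taking rational $t$ and using
right-continuity, we find that $Z=0$ on $[\tau,\tau')$ almost surely on
$\mathcal E$. By the definition of $\tau$, $\mathcal E$ is null.

For the Markov property, let $\mathcal A$ be an event of positive
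probability in the past of time $t$. Reweight the law of $Q$ once by
$\mathbf 1_{\mathcal A}$ and once by $\mathbb P(\mathcal A|Q_t)$, and
normalize. The weights are bounded, so we get two solutions from time $t$,
and they have the same initial distribution. Hence their laws agree. As
$\mathcal A$ is arbitrary, past and future are independent given $Q_t$.
\end{proof}

Condition (i) will be checked by means of the following lemma.

\begin{lemma}\label{lem:local}
Let $\OO\subseteq\conf_n$ be open. If $\psi$ ranges over a bounded set in
$L^2(\conf_n)$ and the distributions $L\psi$ are bounded in
$L^2_{\rm loc}(\OO)$, then $\|L(\zeta\psi)\|$ is bounded for each
$\zeta\in C_c^\infty(\OO)$.
\end{lemma}

\begin{proof}
We have
\[
 L(\zeta\psi)=\zeta L\psi-\nabla_x\cdot(\psi\nabla_x\zeta)
 +\tfrac12\psi\Delta_x\zeta+\sum_j[\omega_j,\zeta]\psi .
\]
The commutators are bounded, since $|\omega(k)-\omega(k')|\le|k-k'|$ and
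$\hat\zeta$ decays rapidly. Applying $L^{-1/2}$ bounds
$\|L^{1/2}(\zeta\psi)\|$ for every $\zeta$. This bound, used with the
derivatives of $\zeta$, controls the second term in $L^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1} for Regularized Hamiltonians}
\label{sec:reg}

For symmetric $\psi$ on $\conf_n$, $n\ge1$, concavity of $w\mapsto w^{2r}$
gives
\begin{equation}\label{sym}
 \|\omega_j^r\psi\|\le n^{-r}\|\Omega^r\psi\|,\qquad0\le r\le\tfrac12 .
\end{equation}
For hops we have
\begin{equation}\label{hop1}
 \begin{gathered}
 c(q,j,z)\le2\nu(z)\min\{|\Psi(q)|,|\Psi(q+z_j)|\}\,|\delta_{j,z}\Psi(q)|,\\
 \|\delta_{j,z}\psi\|\le2|z|^{3/8}\|\omega_j^{3/8}\psi\| .
 \end{gathered}
\end{equation}
Consequently
\begin{equation}\label{hop2}
 \sum_j\int_{\conf_n}\!\int|z|\,c(q,j,z)\,dz\,dq
 \le Cn^{5/8}\|\Psi^{(n)}\|\,\|L^{3/8}\Psi^{(n)}\| .
\end{equation}
The values of $c$ for the creation $q\setminus j\to q$ and the annihilation
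$q\to q\setminus j$ are the positive and negative parts of
\begin{equation}\label{creation}
 2n^{-1/2}\sum_i\varphi(y_j-x_i)\,S_j(q),\qquad
 S_j(q)=\Im\,\Psi^*(q)\Psi(q\setminus j),\quad q\in\conf_n .
\end{equation}
Their total integral is at most
$2N\sqrt n\,\|\varphi\|\,\|\Psi^{(n)}\|\,\|\Psi^{(n-1)}\|$. Also
$\|J\|_1\le\|\Psi\|\,\|\nabla_x\Psi\|$. Since $m\Num\le L$, the sum of all
these bounds is at most $C\|L\Psi_t\|^2$. This is bounded in $t$, because
$\|H\Psi_t\|$ is conserved.

To verify \eqref{continuity}, use
$\frac d{dt}\int f\rho=2\Im\langle f\Psi|H\Psi\rangle$. The Laplacian
contributes $\int J\cdot\nabla f$, and $V$ contributes nothing. By
\eqref{form} and the definition of $a^\dag$, the other terms contribute
\[
 \iint\bigl(f(\lambda q)-f(q)\bigr)\,K(q,\lambda)\,
 \Im\,\Psi^*(\lambda q)\Psi(q)\,d\lambda\,dq .
\]
Reversing a move preserves $K$ and $d\lambda\,dq$, and changes the signs of
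the other two factors. So this integral equals
$\iint(f(\lambda q)-f(q))\,c\,d\lambda\,dq$.

Thus \eqref{currents} is a flow. Part (a) follows from
Proposition~\ref{prop:exist}, part (b) from Proposition~\ref{prop:unique}
and Lemma~\ref{lem:local} with $\OO=\conf$, and part (c) from
Lemma~\ref{lem:paths} and the bounds above. \qed

\section{Removing the Cut-Off}

In this section $1\le\Lambda\le\infty$, and we often omit the index
$\Lambda$. Constants never depend on $\Lambda$, and they depend on $n$ only
where indicated.

\subsection{Some Integrals}

In momentum space, $a^\dag_{ij}$ multiplies by $\hat\varphi(k_j)$ and
changes the nucleon momentum from $p$ to $\tilde p=p-k_j^{[i]}$. Here
$k^{[i]}\in\RRR^{3N}$ has $k$ in the $i$-th place and zeros elsewhere.
Rearrangement and scaling give
\begin{equation}\label{basic}
 \int_{\RRR^3}\frac{dk}{|k|^\alpha\,(|p_i-k|^2+\Omega)^s}
 \le C\,\Omega^{(3-\alpha)/2-s},\qquad0\le\alpha<3<\alpha+2s .
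\end{equation}
Since $|\hat\varphi|^2\le C/\omega$, it follows that
\begin{equation}\label{adag}
 \|\omega_j^{-r}L^{-s}a^\dag_{ij}\psi\|
 \le C\|\Omega^{(1-r)/2-s}\psi\|,\qquad0\le r<1<r+2s .
\end{equation}

Let $\ell=\frac12p^2+\Omega$ be the value of $L$ before nucleon $i$ emits a
boson of momentum $k$. Its value afterwards is
\[
 A=\tfrac12\tilde p^2+\Omega+\omega(k)=B(k)+\ell-p_i\cdot k .
\]

\begin{lemma}\label{lem:integrals}
We have
\begin{align}
 \int\omega^{-1}\,|A^{-1}-B^{-1}|\,dk&\le C\ell^{3/8},\label{I1}\\
 \int|\tilde p|^{3/2}\,|A^{-1}-B^{-1}|^2\,dk&\le C\ell^{3/4},\label{I2}\\
 \int\omega^{-1}(1+|\tilde p|)^{1/2}\,
 |\tilde p\,A^{-1}+k^{[i]}B^{-1}|^2\,dk&\le C\ell^{3/4}.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
For $|k|\ge8\sqrt\ell$ we have $|A-B|\le2\sqrt\ell\,|k|\le B/2$ and
$|\tilde p|\le2|k|$. Hence
\[
 |A^{-1}-B^{-1}|\le C\sqrt\ell\,|k|^{-3},\qquad
 |\tilde pA^{-1}+k^{[i]}B^{-1}|\le C\sqrt\ell\,|k|^{-2}.
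\]
This region contributes at most $C$, $C\ell^{1/4}$ and $C\ell^{1/4}$,
respectively.

For $|k|\le8\sqrt\ell$ we treat the terms with $A$ and $B$ separately. Use
$1+|\tilde p|\le C\sqrt\ell$, $\omega^{-1}\le C\ell^{1/4}|k|^{-3/2}$,
$\tilde p^2\le2A$ and $k^2\le2B$. By \eqref{basic}, the integrals
$\int|k|^{-3/2}(A^{-1}+B^{-1})\,dk$ and $\int(A^{-2}+B^{-2})\,dk$ are
bounded. The contributions are at most $C\ell^{1/4}$, $C\ell^{3/4}$ and
$C\ell^{1/2}$.
\end{proof}

\subsection{The Domain of the Hamiltonian}

The construction in the next lemma is that of \cite{LS}. We give a proof
because we need constants that are uniform in the cut-off. Let
$G=-L^{-1}a^\dag$.

\begin{lemma}\label{lem:domain}
For $\mu$ large enough and all $\Lambda\le\infty$, we have
$\Dom(H_\Lambda)=(1-G)^{-1}\Dom(L)$. Every $\Psi$ in this domain satisfies
\begin{equation}\label{domain}
 \Psi=L^{-1}\Xi-L^{-1}a^\dag\Psi,\qquad
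 \|\Xi\|+\|L^{3/8}\Psi\|+\|\Num\Psi\|\le C\bigl(\|H_\Lambda\Psi\|+\|\Psi\|\bigr),
\end{equation}
where $\Xi=L(1-G)\Psi$.
\end{lemma}

\begin{proof}
For symmetric $\phi$ and $\psi$ in the sectors $n$ and $n-1$, \eqref{sym}
and \eqref{adag} give
\[
 |\langle\phi|G\psi\rangle|\le\sqrt n\sum_i
 \|\omega_n^{1/2}L^{-1/2}\phi\|\,
 \|\omega_n^{-1/2}L^{-1/2}a^\dag_{in}\psi\|
 \le C\mu^{-1/4}\|\phi\|\,\|\psi\| .
\]
Fix $\mu$ so that $\|G\|\le\frac14$. As $G$ raises the boson number by one,
it has norm at most $\frac12$ with respect to $\|(\Num+1)^r\cdot\|$ for
$0\le r\le1$. So $(1-G)^{-1}$ is uniformly bounded in these norms. Put
$\|\psi\|_*=\|(\Num+1)^{1/4}L^{3/8}\psi\|$. By \eqref{adag} with $r=0$ and
$s=5/8$, we have $\|G\psi\|_*\le C\|(\Num+1)^{3/4}\psi\|$. For
$\Phi\in\Dom(L)$ and $\Psi=(1-G)^{-1}\Phi=\Phi+G\Psi$, this yields
\begin{equation}\label{star}
 \|\Psi\|_*\le C\|L^{3/4}\Phi\|,\qquad\|\Num\Psi\|\le C\|L\Phi\| .
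\end{equation}

For finite $\Lambda$, $G$ maps $\Dom(\Num)$ into $\Dom(L)$. Hence
$(1-G)^{-1}\Dom(L)=\Dom(L)$, and multiplying out gives
\begin{equation}\label{factor}
 H_\Lambda+\mu=(1-G)^\dag L(1-G)+T+V,\qquad T=E_\Lambda-aL^{-1}a^\dag .
\end{equation}
We claim that $\|T\psi\|\le C\|\psi\|_*$. On sector $n$,
\[
 \langle\phi|aL^{-1}a^\dag\psi\rangle=\sum_{i,i'}\Bigl(
 \langle a^\dag_{i,n+1}\phi|L^{-1}a^\dag_{i',n+1}\psi\rangle
 +n\langle a^\dag_{i,n}\phi|L^{-1}a^\dag_{i',n+1}\psi\rangle\Bigr).
\]
The first terms with $i=i'$ combine with $E_\Lambda$ to the multiplier
$\sum_i\int|\hat\varphi|^2(B^{-1}-A^{-1})\,dk$, which is covered by
\eqref{I1}.

For a first term with $i\ne i'$, put
$w=\omega_{n+1}^{1/2}(1+|p_i|)^{-3/4}$. The term is bounded by
\[
 \|wL^{-1/2}a^\dag_{i,n+1}\phi\|\,\|w^{-1}L^{-1/2}a^\dag_{i',n+1}\psi\|
 \le C\|\phi\|\,\|(1+|p_i|)^{3/4}\psi\| .
\]
For the first factor we used $\int(1+|p_i-k|)^{-7/2}dk<\infty$. For the
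second we used \eqref{adag} and the fact that $p_i$ commutes with
$a^\dag_{i',n+1}$.

For the second terms, put $w=\omega_{n+1}^{1/4}\,\omega_n^{-1/2}$. By
\eqref{adag} and \eqref{sym} they are bounded by
\begin{multline*}
 n\,\|wL^{-1/2}a^\dag_{i,n}\phi\|\,\|w^{-1}L^{-1/2}a^\dag_{i',n+1}\psi\|\\
 \le Cn\,\|\omega_1^{1/4}\Omega^{-1/4}\phi\|\,
 \|\omega_1^{1/2}\Omega^{-1/8}\psi\|
 \le Cn^{1/4}\|\phi\|\,\|\Omega^{3/8}\psi\| .
\end{multline*}
This proves the claim.

The same three expressions define $T$ for $\Lambda=\infty$. All our bounds
hold for the absolute values of the kernels in momentum space, with
$\hat\varphi$ replaced by $C\omega^{-1/2}$. By dominated convergence,
$G_\Lambda$, $G_\Lambda^\dag$ and $T_\Lambda$ converge strongly as
$\Lambda\to\infty$, between the spaces for which we have bounded them. In
particular $T_\infty$ is symmetric.

By \eqref{star}, $T+V$ is infinitesimally bounded relative to
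$(1-G)^\dag L(1-G)$, uniformly in $\Lambda\le\infty$. So the right hand
side of \eqref{factor} is self-adjoint on $(1-G)^{-1}\Dom(L)$, and its
graph norm controls $\|L\Phi\|=\|\Xi\|$ uniformly. Together with
\eqref{star}, this gives \eqref{domain}.

It remains to identify the operator obtained for $\Lambda=\infty$. For
fixed $\Phi\in\Dom(L)$, the vectors $(1-G_\Lambda)^{-1}\Phi$ converge in
$\Dom(\Num)$ by the Neumann series, and hence in $\|\cdot\|_*$. Their
images under \eqref{factor} therefore converge as well. This implies strong
resolvent convergence, so the operator is $H_\infty+\mu$. The argument uses
only that $\chi(k/\Lambda)\to1$ boundedly. It thus covers Nelson's sharp
cut-off and shows that $H_\infty$ does not depend on $\chi$.
\end{proof}

\subsection{The Wave Function Near a Collision}\label{sec:near}

Define a real function $h\in L^2(\RRR^3)$ by $\hat h=\hat\varphi/B$. This
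is the function familiar from the Gross transformation in \cite{Nelson}.
Uniformly in $\Lambda$, $\hat\varphi$ and $k\hat h$ are symbols of order
$-1/2$ and $-3/2$. The standard kernel bounds \cite[Sec.~VI.4]{Stein} give
\begin{equation}\label{W}
 |\varphi(u)|\le CW(u),\quad|\nabla h(u)|\le C\min(1,|u|)\,W(u),\quad
 W(u)=|u|^{-5/2}(1+|u|)^{-2}.
\end{equation}
Note that $|u|^{5/4}W\in L^2$. As $\Lambda\to\infty$ the symbols converge
in every larger order. Hence $\varphi_\Lambda$ and $\nabla h_\Lambda$
converge in $L^2(\{|u|\ge r\})$ for each $r>0$.

Let $\OO$ be the set of configurations with $y_j\ne x_i$ for all $i,j$. By
\eqref{domain}, $L\Psi=\Xi-a^\dag\Psi$ as distributions, and by \eqref{W}
this lies in $L^2_{\rm loc}(\OO)$. With $M=\|H_\Lambda\Psi\|+\|\Psi\|$,
Lemma~\ref{lem:local} gives
\begin{equation}\label{localbound}
 \|L(\zeta\Psi)\|\le C_\zeta M,\qquad\zeta\in C_c^\infty(\OO).
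\end{equation}
In particular $J$ is defined almost everywhere, also for $\Lambda=\infty$.

On $\conf_n$ we now subtract the leading singularities of $\Psi$ and of its
gradient:
\begin{align*}
 R(q)&=\Psi(q)+n^{-1/2}\sum_ih(y_n-x_i)\,\Psi(q\setminus n),\\
 F_i(q)&=\nabla_{x_i}\Psi(q)
 -n^{-1/2}\sum_j(\nabla h)(y_j-x_i)\,\Psi(q\setminus j).
\end{align*}
For $n=0$ we put $F=\nabla_x\Psi$ and do not need $R$. Because $h$ is real,
\begin{equation}\label{cancel}
 S_n(q)=\Im\,R^*(q)\Psi(q\setminus n),\qquad
 J_i=\Im\,\Psi^*F_i+n^{-1/2}\sum_j(\nabla h)(y_j-x_i)\,S_j .
\end{equation}
Let
\[
 e_n=\|\Xi^{(n)}\|+\sum_{n'\in\{n-1,n\}}
 \bigl(\|L^{3/8}\Psi^{(n')}\|+(n+1)\|\Psi^{(n')}\|\bigr),
\]
with $\Psi^{(-1)}=0$. By \eqref{domain}, $\sum_ne_n^2\le CM^2$.

We will use Hardy's inequality \cite{Herbst}, which may be applied in
either of the variables $x_i$ and $y_j$:
\begin{equation}\label{hardy}
 \|\,|y_j-x_i|^{-s}\psi\|\le C\min\bigl\{\|\,|p|^s\psi\|,\,
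 \|\omega_j^s\psi\|\bigr\},\qquad0\le s<\tfrac32 .
\end{equation}

\begin{lemma}\label{lem:near}
In $L^2(\conf_n)$,
\[
 \|\,|y_n-x_i|^{-5/4}R\|\le Cn^{1/8}e_n,\qquad
 \|(1+|p|)^{1/4}F\|\le C(n+1)^{1/2}e_n .
\]
\end{lemma}

\begin{proof}
Split $R$ into its parts with $|p|\le\omega_n$ and $|p|>\omega_n$. Apply
the first version of \eqref{hardy} to the former and the second to the
latter. This gives
\[
 \|\,|y_n-x_i|^{-5/4}R\|\le C\|\,|p|^{3/4}\omega_n^{1/2}R\| .
\]
Put $\psi=\Psi^{(n-1)}$ and insert into $R$ the identity
\begin{equation}\label{sector}
 \Psi^{(n)}=L^{-1}\Xi^{(n)}-n^{-1/2}\sum_{i,j}L^{-1}a^\dag_{ij}\psi .
\end{equation}
The first term contributes at most $C\|\Xi^{(n)}\|$. The terms with $j=n$
combine with those containing $h$ to the multipliers
$n^{-1/2}\hat\varphi\,(B^{-1}-A^{-1})$. By \eqref{I2} they contribute at
most $C\|L^{3/8}\psi\|$. For $j<n$, $\omega_n$ acts on a variable of
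$\psi$, so \eqref{adag} and \eqref{sym} give
\[
 \|\,|p|^{3/4}\omega_n^{1/2}L^{-1}a^\dag_{ij}\psi\|
 \le C\|\Omega^{-1/8}\omega_1^{1/2}\psi\|
 \le C\|\omega_1^{3/8}\psi\|\le Cn^{-3/8}\|L^{3/8}\psi\| .
\]
There are $N(n-1)$ such terms, each with the factor $n^{-1/2}$. This proves
the first bound.

Inserting \eqref{sector} into $F$ yields $\nabla_xL^{-1}\Xi^{(n)}$ plus
$Nn$ terms with the multipliers
$-in^{-1/2}\hat\varphi\,(\tilde pA^{-1}+k^{[i]}B^{-1})$. The second bound
follows from \eqref{I3}.
\end{proof}

\subsection{Bounds on the Currents}\label{sec:currents}

Write $u=y_n-x_i$. By \eqref{cancel}, Lemma~\ref{lem:near} and the
Cauchy--Schwarz inequality, for $0<r\le\infty$,
\begin{equation}\label{key}
 \begin{split}
 \sqrt n\int_{|u|<r}W(u)\,|S_n|\,dq
 &\le\sqrt n\,\|\,|u|^{-5/4}R\|\;\|\,|u|^{5/4}W\|_{L^2(|u|<r)}\,
 \|\Psi^{(n-1)}\|\\
 &\le C\min(1,r^{1/4})\,n^{-3/8}e_n^2 .
 \end{split}
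\end{equation}
By symmetry in the bosons, this controls the creation and annihilation
currents \eqref{creation} and the second part of $J$ in \eqref{cancel}. The
first part of $J$ has integral at most $\|\Psi^{(n)}\|\,\|F\|$, and the
hops are covered by \eqref{hop2}. Altogether,
\begin{equation}\label{beta}
 \int_{\conf_n}\beta\,dq\le C(n+1)^{-3/8}e_n^2,\qquad\|\beta\|_1\le CM^2 .
\end{equation}
This remains true if hops are weighted by $|z|$ instead of $\min(1,|z|)$.

The next bound will keep the process away from collisions.

\begin{lemma}\label{lem:collision}
With $u=y_n-x_i$,
\[
 \int_{\conf_n}\Bigl(\frac{|J_i|}{|u|}
 +\int\Bigl|\log\frac{|u+z|}{|u|}\Bigr|\,c(q,n,z)\,dz\Bigr)dq\le C_nM^2 .
\]
\end{lemma}

\begin{proof}
Decompose $J_i$ by \eqref{cancel}. Its first term contributes at most
$\|\,|u|^{-3/4}\Psi^{(n)}\|\,\|\,|u|^{-1/4}F\|$. The term with $j=n$ is
covered by \eqref{key}, since $|\nabla h(u)|/|u|\le CW(u)$. A term with
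$j<n$ and $u'=y_j-x_i$ contributes at most
\[
 \|\,|u|^{-1/4}|u'|^{-1/4}\Psi^{(n)}\|\;\|\,|u'|^{1/4}\nabla h\|\;
 \|\,|u|^{-3/4}\Psi^{(n-1)}\| ,
\]
and $|u|^{-1/4}|u'|^{-1/4}\le|u|^{-1/2}+|u'|^{-1/2}$. All these norms are
bounded by means of \eqref{hardy}, \eqref{domain}, \eqref{W} and
Lemma~\ref{lem:near}.

For the hops, $\log(1+w)\le\frac43w^{3/4}$ gives
\[
 \Bigl|\log\frac{|u+z|}{|u|}\Bigr|
 \le\tfrac43|z|^{3/4}\bigl(|u|^{-3/4}+|u+z|^{-3/4}\bigr).
\]
By \eqref{hop1} they contribute at most
\[
 C\,\|\,|u|^{-3/4}\Psi^{(n)}\|\;\|\omega_n^{3/8}\Psi^{(n)}\|
 \int|z|^{9/8}\nu(z)\,dz\le CM^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1} for $H_\infty$ and of
Theorem~\ref{thm2}}

Take data as in \eqref{data}. By strong resolvent convergence,
$\Psi_t^\Lambda\to\Psi_t$ locally uniformly in $t$. The quantity $M$ is
bounded in $\Lambda$ and $t$.

\emph{The currents converge.} We prove \eqref{flowconv} at a fixed time. By
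\eqref{beta} the sectors beyond $n$ contribute at most $Cn^{-3/8}$, so it
suffices to consider one sector.

For hops, $c^\Lambda(\cdot,j,z)$ converges in $L^1(dq)$ for each $z$. By
\eqref{hop1} its norm is at most $C|z|^{3/8}\nu(z)$, so dominated
convergence applies.

For \eqref{creation} and the second part of $J$ in \eqref{cancel}, the
region $|y_j-x_i|<r$ contributes $O(r^{1/4})$ uniformly in $\Lambda$, by
\eqref{key}. On its complement, each term is the imaginary part of a
product of two factors that converge in $L^2$. One is
$\Psi^{\Lambda*}(q)$. The other is $\Psi^\Lambda(q\setminus j)$ times
$\varphi_\Lambda(y_j-x_i)$ or $\nabla h_\Lambda(y_j-x_i)$.

Finally, \eqref{localbound} and interpolation show that $F^\Lambda\to F$ in
$L^2_{\rm loc}(\OO)$. The $F^\Lambda$ are bounded in $L^2(\conf_n)$. For
large $\Lambda$, the $L^2$ norm of $\Psi^\Lambda$ outside a large compact
subset of $\OO$ is uniformly small. Hence
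$\Psi^{\Lambda*}F^\Lambda\to\Psi^*F$ in $L^1(\conf_n)$.

\emph{Existence.} By \eqref{beta} and dominated convergence,
\eqref{flowconv} holds in $L^1_{\rm loc}(dt)$. For finite $\Lambda$,
\eqref{continuity} was proved in Section~\ref{sec:reg}, and it passes to
the limit. So \eqref{currents} is a flow for $H_\infty$.
Proposition~\ref{prop:exist} gives (a), and Lemma~\ref{lem:paths} with
\eqref{beta} gives (c).

\emph{No collisions.} Let $Q$ be any solution, fix $n,i,j$, and put
$u=y_j-x_i$. Over the time spent in $\conf_n$ up to a finite time $t_1$,
add the integral of $|v_i|/|u|$ to the sum of $|\log(|u+z|/|u|)|$ over the
hops of boson $j$. By Lemmas~\ref{lem:paths} and~\ref{lem:collision} the
result $X$ has finite expectation. Apply \eqref{chain} to
$f=\frac12\log(\varepsilon^2+|u|^2)$. On any time interval before $t_1$
spent in $\conf_n$, the oscillation of $f(Q_t)$ is at most $X$, whatever
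$\varepsilon$. Almost surely $u\ne0$ at all rational times, and by
right-continuity every time spent in $\conf_n$ belongs to such an interval
of positive length. Letting $\varepsilon\to0$, we find that $u$ never
vanishes. This is (d).

\emph{Uniqueness and convergence.} By (d) and \eqref{localbound},
Proposition~\ref{prop:unique} applies and gives (b). By
Proposition~\ref{prop:limit}, the cut-off processes are tight along any
sequence $\Lambda\to\infty$, and each limit point is an equivariant
solution for $H_\infty$. By (b) there is only one, and its definition does
not involve $\chi$. The expected numbers of creation and annihilation
events are integrals of $c^\Lambda$, so they converge by \eqref{flowconv}.
\qed

\section{Remarks}

\subsection{Identical Particles}\label{sec:identical}

Forgetting the numbering of the bosons gives an equivariant process on
unordered configurations. It is again Markov. To see this, take any
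solution and renumber it, choosing the initial order and the place of each
new boson independently and uniformly. The rates do not depend on the
numbering, so the result is a solution, with symmetrized one-time
distributions and the same unordered path. By Theorem~\ref{thm1}(b), the
law of the unordered path thus depends only on the unordered initial
distribution. The last paragraph of the proof of
Proposition~\ref{prop:unique} now applies to the unordered process.

\subsection{Sharp Cut-Offs}

The smoothness of $\chi$ plays no role for the limiting Hamiltonian, but it
matters for the process. Let $N=1$, $g\ne0$, and let $\chi$ be the
indicator function of the unit ball. Two integrations by parts in the
radial Fourier integral give
\[
 \varphi_\Lambda(u)=-g\sqrt{2/\pi}\;\Lambda^{1/2}\,|u|^{-2}
 \cos(\Lambda|u|)+O(1),
\]
locally uniformly in $u\ne0$. Under \eqref{data}, $S^\Lambda_n\to S_n$ in
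$L^1_{\rm loc}$, while $|\cos(\Lambda|u|)|$ tends weakly to $2/\pi$. By
\eqref{creation}, the expected number of creation and annihilation events
in a time interval grows at least like $\Lambda^{1/2}$, unless all $S_n$
vanish almost everywhere on that interval.

\subsection{Nonrelativistic Bosons and Bohmian Mechanics}

Let $\omega(k)=E_0+k^2/2m$ with $E_0>0$, and $\varphi\in L^2$. This is the
model of \cite[Sec.~3.1]{DGTZ}, with a fixed number of fermions and a rest
energy for the bosons. There are then no hops, and all particles move with
their Bohmian velocities. The proof of Theorem~\ref{thm1}(a)--(c) carries
over if the $y_j$ are counted among the $x$-coordinates in \eqref{metric}
and in Lemmas~\ref{lem:twopoint} and~\ref{lem:local}.

With $\varphi=0$ and no bosons, Theorem~\ref{thm1} yields Bohmian mechanics
for every $\Psi_0$ in the Sobolev space $H^2(\RRR^{3N})$, with no
smoothness assumption on $V$. The motion is deterministic: by the proof of
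Proposition~\ref{prop:unique}, two copies that are conditionally
independent given $Q_0$ coincide. The theorems of \cite{Berndl,TT} require
more regular wave functions, and in return provide classical solutions of
the equation of motion.

\section{Conclusions}

The velocity and jump rate formulas of \cite{DGTZ} define a unique
equivariant Markov process for the renormalized Nelson model. The
Hamiltonian needs an infinite counterterm, but the laws of motion need
none: they hold as written, with the point coupling and the renormalized
wave function. We have not treated massless bosons, or the
interior--boundary models of \cite{IBC}, in which collisions do occur. The
third gap named in \cite{DGTZ}, Lorentz invariance, is not addressed here.

\end{document}
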